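# How friction destroys the quantum Hall effect of a sliding magnetic-field-induced spin-density wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hall conductivity of a moving magnetic-field-induced spin-density wave (FISDW) is calculated with the friction derived from impurity scattering. Contrary to the accepted view, this friction does not restore the quantum Hall effect. In steady sliding without pinning, the Hall conductivity equals that of the normal metal, independently of the Hall number, the gap, the temperature, and the velocity. For short-range impurities it is zero. The dissipative terms missing from the equation of motion of the FISDW are obtained, together with the Hall conductivity of a pinned FISDW as a function of frequency and temperature.

---

Experiment [1] and theory [2] agree that the magnetic-field-induced spin-density wave (FISDW) in the organic conductors (TMTSF)₂X has the quantized Hall conductivity $2Ne^2/h$ per layer, as long as it is pinned. Yakovenko and Goan [3,4] found that the counterflow of a free FISDW cancels the Hall current. Adding a pinning frequency $\omega_0$ and a phenomenological damping time $\tau$, they obtained

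$$
\sigma_{xy}(\omega)=\frac{2Ne^2}{h}\,\frac{\omega_0^2-i\omega/\tau}{\omega_0^2-\omega^2-i\omega/\tau}. \tag{1}
$$

According to Eq. (1), any friction restores the quantized value at $\omega\to0$, even if $\omega_0=0$. It was therefore concluded that the cancellation cannot be seen in DC transport. The later review [5] keeps this expectation. It notes in its footnote 9 that symmetry allows dissipative terms coupling the sliding to the transverse field and current, and leaves their derivation from the Boltzmann equation as a difficult problem. Virosztek and Maki [6] also predicted little change of $\sigma_{xy}$ on sliding, in a theory without the quantized term. Sliding is known to affect the Hall current of a regular charge-density wave [7], but there that current is due to thermally excited carriers to begin with. Recent work on Hall crystals [8] gives the current carried by a sliding crystal and the nonquantized response due to its acceleration.

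It is shown below that the missing terms reverse the conclusion when the friction is due to impurity scattering. *Without pinning, a steadily sliding FISDW has the Hall conductivity of the normal metal. For short-range impurities, the quantum Hall current is cancelled completely in the DC regime.* This remains true at low temperatures, where the quasiparticles responsible for the friction are exponentially rare. The DC result is Eq. (15), and Eq. (1) is replaced by Eq. (25). The derivation uses mean-field theory, to leading order in the impurity scattering and in the ratio of the gap to the cyclotron energy.

Let us consider one layer of chains, which run along $x$ and are located at $y=lb$, in a perpendicular magnetic field $H$. We set $\hbar=k_B=1$, so that $2e^2/h=e^2/\pi$. We write the wave function as $e^{ik_Fx}\psi_++e^{-ik_Fx}\psi_-$ and linearize the longitudinal dispersion, as in Ref. [4]. In the gauge $A_y=Hx$, the right and left movers have the Hamiltonians

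$$
\mathcal H_\pm=\mp iv\,\partial_x+\varepsilon_\perp(u),\qquad u=p-Gx,\qquad G=ebH/c. \tag{2}
$$

Here $v$ is the Fermi velocity, $p=k_yb$, and $\varepsilon_\perp$ is a smooth periodic function with zero average, for example $2t_b\cos u+2t_b'\cos2u$.

The FISDW potential is $\alpha\Delta_0\cos(Q_xx+Q_yy+\Theta)$, where $Q_x=2k_F-NG$ and $\alpha=\pm1$ is the spin projection on the polarization axis. It is generated self-consistently by an interaction that conserves the numbers of right and left movers. As in Ref. [3], the phase $\Theta$ depends only on time, and the Zeeman energy is omitted. The impurities produce a spin-independent Gaussian potential. Its power spectrum after screening is $W(q_x,q)$, with $q=q_yb$.

We assume that the gap $\Delta$, the temperature $T$, and $|\dot\Theta|$ are small compared with $\omega_c=v|G|$. The function $W$ is taken to be constant over intervals of $q_x$ of the order of these energies divided by $v$. The scattering rates and the frequency of the applied field are small compared with $\Delta$, and $|evE_x|\ll\Delta^2$. No relation among $\Delta$, $T$, and $\dot\Theta$ is assumed for now.

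The transverse hopping is removed by the transformation of Gor'kov and Lebed [9]:

$$
\psi_\pm=e^{\pm i\Phi(u)}\chi_\pm,\qquad \Phi'(u)=\frac{\varepsilon_\perp(u)}{vG},\qquad \chi_\pm(x,p)=\sum_l e^{-ipl}\chi_{\pm,l}(x). \tag{3}
$$

Each $\chi_{\pm,l}$ is a one-dimensional channel, denoted $(\pm,l)$, with the Hamiltonian $\mp iv\partial_x$. The coordinate $y/b=i\partial_p$ becomes $l\mp\varepsilon_\perp(u)/vG$. The second term connects only states whose energies differ by multiples of $\omega_c$, so it can be dropped. The channel is then located at $y=lb$.

Define the coefficients $I_n$ by

$$
e^{-i\Phi(u+q/2)-i\Phi(u-q/2)}=\sum_nI_n(q)\,e^{-inu}. \tag{4}
$$

A Fourier component $e^{i(2k_F+\kappa)x+iql}$ of any potential takes an electron from $(-,l)$ to $(+,l+n)$ with the amplitude

$$
I_n(q)\,e^{iq(l+n/2)}\,e^{i(\kappa+nG)x}. \tag{5}
$$

At low energies, only $\kappa\approx-nG$ contributes. Thus, backscattering with the momentum transfer $2k_F-nG$ displaces an electron by $n$ chains. This is the usual relation between momentum transfer and the shift of a guiding center [10].

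The FISDW has $\kappa=-NG$, so it couples $(-,m)$ to $(+,m+N)$ [11]. We call this pair of channels wire $m$. After constant phases are absorbed in $\chi_{+,l}$, its Hamiltonian in uniform electric fields is

$$
\mathcal H_m=v(k+a)\hat\tau_z+\alpha\Delta\left(e^{i\Theta}\hat\tau_++e^{-i\Theta}\hat\tau_-\right)-\mathcal E\left[m+N\frac{1+\hat\tau_z}{2}\right]. \tag{6}
$$

Here $\hat\tau$ are the Pauli matrices, $\hat\tau_\pm=(\hat\tau_x\pm i\hat\tau_y)/2$, $\dot a=eE_x$, $\mathcal E=ebE_y$, and $\Delta=\Delta_0|I_N(Q_yb)|/2$. The rotation $\chi=e^{i\hat\tau_z\Theta/2}\tilde\chi$ gives

$$
\tilde{\mathcal H}_m=\xi\hat\tau_z+\alpha\Delta\hat\tau_x-(m+N/2)\mathcal E,\qquad \xi=v(k+a)-\Omega/2,\qquad \Omega=-\dot\Theta+N\mathcal E. \tag{7}
$$

Measured from the last term, the energies are $\epsilon=\pm\sqrt{\xi^2+\Delta^2}$. The eigenvectors $(z_+,z_-)$ are real, with $z_\pm^2=(1\pm s)/2$ and $s=\xi/\epsilon$.

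Now let us count the electrons that reverse their direction. Let $R_n$ be the net number of impurity transitions $(+,l+n)\to(-,l)$ per unit time and area in the Born approximation. Let $R_p$ be the net rate of the remaining transfers from right to left movers.

The self-consistent potential by itself contributes nothing to $R_p$, because the interaction conserves the number of right movers. The impurities do not couple to $\Theta$ in first order, because the two spins contribute with opposite signs. In second order, virtual transitions produce an energy that depends on $\Theta$, which is the pinning potential [12]. Hence $R_p$ is proportional to the pinning force. Virtual transitions leave the number of electrons in each wire unchanged, so each transfer counted in $R_p$ displaces an electron by $-Nb$.

Every transfer changes the velocity of an electron by $-2v$. Therefore

$$
\frac{dj_x}{dt}=\frac{2e^2v}{\pi b}E_x-2ev\Big(R_p+\sum_nR_n\Big), \tag{8}
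$$

$$
j_y=-eb\Big(NR_p+\sum_nnR_n\Big)+j_y^{f}. \tag{9}
$$

The first term in Eq. (8) is the free acceleration of the electrons, and $j_y^f$ is the current due to forward scattering. In a strong field, we assume that the Joule heat is removed by processes that make no net contribution to Eqs. (8) and (9).

Consider first the case $E_y=0$, in which all wires are equivalent. The backscattering Hamiltonian is $\sum_{n,l}\int dx\,\zeta_{nl}O_{nl}+\mathrm{H.c.}$, where $O_{nl}=\sum_\alpha\chi^\dagger_{+,l+n}\chi_{-,l}$. The amplitudes $\zeta_{nl}$ with different $n$ come from different Fourier components of the potential and are independent. By Eq. (5), $\overline{\zeta\zeta}=0$ and

$$
\overline{\zeta_{nl}(x)\zeta_{nl}^*(x')}=v\gamma_n\delta(x-x'),\qquad
\gamma_n=\frac1v\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,W(2k_F-nG,q)\,|I_n(q)|^2. \tag{10}
$$

The rate at which this term creates left movers is the operator $i(\zeta O-\zeta^*O^\dagger)$. Its linear response to the same term, averaged over disorder, is

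$$
R_n(t)=\frac{2v\gamma_n}{b}\,\mathrm{Re}\int_{-\infty}^tdt'\,\big\langle[O_{nl}(x,t),O^\dagger_{nl}(x,t')]\big\rangle . \tag{11}
$$

The disconnected part drops out of the commutator. By Wick's theorem, the connected part is

$$
\langle O_{nl}(t)O_{nl}^\dagger(t')\rangle_c=\sum_\alpha\big\langle\chi^\dagger_{+,l+n}(t)\chi_{+,l+n}(t')\big\rangle\big\langle\chi_{-,l}(t)\chi^\dagger_{-,l}(t')\big\rangle , \tag{12}
$$

and similarly for the opposite order. Each factor refers to a single channel and does not depend on its index. Thus the integral in Eq. (11) is the same for all $n$.

The value $n=N$, for which both channels belong to one wire, is no exception. The anomalous averages $\langle\chi_+^\dagger\chi_-\rangle$ do not occur in Eq. (12). Moreover, $O_{Nl}$ is even in spin, so it does not mix with fluctuations of the order parameter, which is odd. We conclude that, for any $\Theta(t)$ and any distribution of quasiparticles,

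$$
\sum_nnR_n=\nu\sum_nR_n,\qquad \nu=\frac1\gamma\sum_nn\gamma_n,\qquad \gamma=\sum_n\gamma_n. \tag{13}
$$

Forward scattering carries no transverse current in this case. Its amplitude from state 1 of wire $m$ to state 2 of wire $m+n$ has the form $\eta_+z_{+1}z_{+2}+\eta_-z_{-1}z_{-2}$. The statistics of $\eta_\pm$ do not depend on the small difference $k_2-k_1$, so the average probability $P_{12}$ is symmetric in 1 and 2. Both wires have the same distribution function $F$, so the net flow $\sum_{1,2}P_{12}(F_1-F_2)$ vanishes. Forward scattering inside a wire displaces no charge. Hence $j_y^f=0$.

Let us express the pinning and friction forces as the equivalent electric fields $E_p=\pi bR_p/e$ and $E_r=\pi b\sum_nR_n/e$. Equations (8), (9), and (13) become

$$
E_x=\frac{\pi b}{2e^2v}\frac{dj_x}{dt}+E_p+E_r,\qquad
j_y=-\frac{2e^2}{h}\,(NE_p+\nu E_r). \tag{14}
$$

When $E_p=E_r=0$, the Hall current vanishes, which is the result of Ref. [3]. In a steady or periodic state, $dj_x/dt$ averages to zero. Eliminating $E_r$, we find the DC Hall conductivity $\sigma_{xy}=-\bar j_y/E_x$:

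$$
\sigma_{xy}=\frac{2e^2}{h}\left[\nu+(N-\nu)\frac{\bar E_p}{E_x}\right]. \tag{15}
$$

No expansion in $E_x$ or in the sliding velocity has been made. If pinning balances the whole field, the Hall conductivity is quantized. If pinning is negligible, then $\sigma_{xy}=2\nu e^2/h$. The number $\nu$ contains no parameter of the FISDW. The same derivation with $\Delta=0$ shows that $2\nu e^2/h$ is the Hall conductivity of the normal metal with the same $W$.

For short-range impurities, $W$ does not depend on $q_x$. Write the left-hand side of Eq. (4) as $e^{-i\varphi(u)}$. Parseval's identity gives

$$
\sum_n|I_n(q)|^2=1,\qquad \sum_nn|I_n(q)|^2=\int_0^{2\pi}\frac{du}{2\pi}\,\varphi'(u)=0, \tag{16}
$$

because $\Phi$ is periodic. Thus $\nu=0$, and *the DC Hall conductivity of the unpinned FISDW is zero*. No symmetry between $n$ and $-n$ was used, so this holds for any $t_b'$.

It is instructive to check Eq. (9) against the balance of momentum in a steady state. The impurities absorb momentum at the rate $Q_xR_p+\sum_n(2k_F-nG)R_n$. This must equal the applied force $e\rho E_x+Hj_y/c$, where $\rho=2k_F/\pi b$ is the electron density. The terms with $k_F$ cancel by Eq. (8), and the rest is Eq. (9) with $j_y^f=0$. Quantization therefore requires the lattice to take up the momentum $Q_x$ per backscattered electron. Pinning does this, whereas short-range impurities that scatter quasiparticles take up $2k_F$ on average.

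This also explains why the number of quasiparticles drops out. With fewer quasiparticles the FISDW slides faster, until the total rate again reaches $eE_x/\pi b$. With none, it accelerates until $|\dot\Theta|$ reaches $2\Delta$ and the impurities begin to create pairs. Equation (15) applies to that friction as well.

To find the frequency dependence, we need the magnitude of the friction. Let us restore $E_y$. In the representation (7), the operator $\chi_-^\dagger\chi_+$ acquires the factor $e^{i\Theta}$, and a transition $(+,l+n)\to(-,l)$ changes the wire index by $N-n$. The energy $\epsilon$ therefore increases by $\Omega_n=\Omega-n\mathcal E$. The golden rule gives

$$
R_n=\frac{\gamma_n}{\pi vb}\int d\xi_1d\xi_2\,w_{12}(F_1-F_2)\,\delta(\epsilon_2-\epsilon_1-\Omega_n),\qquad w_{12}=\frac{(1+s_1)(1-s_2)}4, \tag{17}
$$

where each integral includes a sum over the two bands. The kinetic equation is

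$$
\partial_tF_1+X\partial_\xi F_1=\sum_n\gamma_n\!\int\! d\xi_2\,(F_2-F_1)\big[w_{12}\,\delta(\epsilon_2-\epsilon_1-\Omega_n)+w_{21}\,\delta(\epsilon_2-\epsilon_1+\Omega_n)\big]+\mathrm{St}_f. \tag{18}
$$

Here $X=\dot\xi=evE_x-\dot\Omega/2$, and $\mathrm{St}_f$ describes forward scattering. The longitudinal current is

$$
j_x=\frac e{\pi b}\Big[\Omega+\int d\xi\,s\,(F-F_0)\Big], \tag{19}
$$

where $F_0(\epsilon)$ is the Fermi function. The first term is the current of the filled band found in Ref. [3].

Let us linearize these equations for fields proportional to $e^{-i\omega t}$, with $\omega\ll T$. We set $F=F_0-F_0'\,s\,\phi(\epsilon)$. This correction is odd in $\xi$ and does not change the gap. Each energy corresponds to two states, $s=\pm|s|$, with $|d\xi/d\epsilon|=1/|s|$. Using $w_{12}-w_{21}=(s_1-s_2)/2$ and $w_{12}+w_{21}=(1-s_1s_2)/2$, we reduce Eq. (18) to

$$
(\Gamma-i\omega)\phi=X-\frac{\gamma}{|s|}(\Omega-\nu\mathcal E),\qquad \Gamma=\gamma\,\frac{1+s^2}{|s|}+\Gamma_f(\epsilon). \tag{20}
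$$

The rate $\Gamma_f\ge0$ describes the relaxation of the odd part of $F$ by forward scattering, and its form is not needed. Forward scattering gives no term linear in $\mathcal E$, because hops in the two directions are equally probable.

Denote $\langle\cdots\rangle_T=\int_{|\epsilon|>\Delta}d\epsilon\,(-F_0')(\cdots)$. Equations (17) and (19) give $evE_r=\gamma\langle(\Omega-\nu\mathcal E)/s^2+2\phi\rangle_T$ and $\pi bj_x/e=\Omega+2\langle|s|\phi\rangle_T$. Substituting Eq. (20), we obtain

$$
evE_r=C(\Omega-\nu\mathcal E)+2BX,\qquad \frac{\pi b}{e}j_x=\Omega+2AX-2B(\Omega-\nu\mathcal E), \tag{21}
$$

$$
A=\Big\langle\frac{|s|}{\Gamma-i\omega}\Big\rangle_T,\qquad B=\Big\langle\frac{\gamma}{\Gamma-i\omega}\Big\rangle_T,\qquad C=\gamma\Big\langle\frac1{s^2}-\frac{2\gamma}{|s|(\Gamma-i\omega)}\Big\rangle_T. \tag{22}
$$

The average $\langle s^{-2}\rangle_T$ diverges logarithmically at the gap edges, like the Hebel–Slichter integral [13]. It is cut off at a distance $\delta\ll T$ from the edge, set by the largest of the level width, $\omega$, and $|\Omega|$. This limits $C$ to logarithmic accuracy. It does not affect $\nu$, because Eq. (13) was derived without the kinetic equation.

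For small displacements, the pinning force is $2evE_p=-\omega_0^2\Theta$. Inserting it and Eq. (21) into Eq. (8), we find the equation of motion

$$
f\big(\ddot\Theta+2evE_x-Neb\dot E_y\big)+\frac1\tau\big[\dot\Theta-(N-\nu)ebE_y\big]+\omega_0^2\Theta=0, \tag{23}
$$

where the coefficients are functions of $\omega$ and $T$:

$$
f=1-2B+i\omega A,\qquad 1/\tau=2(C+i\omega B). \tag{24}
$$

The term with $N-\nu$ in Eq. (23) and the term $2e^2(N-\nu)E_r/h$ that follows for $j_y$ from Eq. (14) are the two dissipative terms left undetermined in Ref. [5]. They are proportional to the friction itself, so they cannot be neglected even when it is weak.

Let $\mathcal D=\omega_0^2-f\omega^2-i\omega/\tau$. For a field along the chains, Eq. (23) gives $\Theta=-2fevE_x/\mathcal D$. Then $E_p=f\omega_0^2E_x/\mathcal D$ and $E_r=(2B-i\omega f/\tau\mathcal D)E_x$, and Eq. (14) yields

$$
\sigma_{xy}(\omega,T)=\frac{2e^2}{h}\left[2\nu B+f\,\frac{N\omega_0^2-i\nu\omega/\tau}{\omega_0^2-f\omega^2-i\omega/\tau}\right]. \tag{25}
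$$

For a field across the chains, Eq. (23) gives $\Omega=(N\omega_0^2-i\nu\omega/\tau)\mathcal E/\mathcal D$, and Eq. (21) gives $\pi bj_x/e=f\Omega+2\nu B\mathcal E$. The ratio $j_x/E_y$ is again Eq. (25), as the Onsager relation requires.

At $\omega_0=0$ and $\omega\to0$, Eq. (25) reduces to $2\nu e^2/h$, in agreement with Eq. (15). For $\omega\gg\Gamma$, the factor $f$ tends to $1-\langle|s|\rangle_T$, the condensate fraction of Refs. [4,5]. The DC response of a pinned FISDW is different:

$$
\sigma_{xy}^{p}=\frac{2e^2}{h}\big[\nu+(N-\nu)f_0\big],\qquad f_0=f(\omega=0)=1-\langle2\gamma/\Gamma\rangle_T. \tag{26}
$$

The earlier temperature dependence is recovered for $\nu=0$ and $\Gamma=2\gamma/|s|$. In general, it depends on the kind of scattering. When forward scattering dominates, $f_0$ approaches 1, and the plateau stays quantized although quasiparticles are present.

Since $\Gamma\ge2\gamma$, both $|1-f|$ and $2|B|$ are at most $\langle1\rangle_T=2F_0(\Delta)$. Thus, at $T\ll\Delta$,

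$$
\sigma_{xy}(\omega)\simeq\frac{2e^2}{h}\,\frac{N\omega_0^2-i\nu\omega/\tau}{\omega_0^2-\omega^2-i\omega/\tau},\qquad
\frac1\tau\simeq2\gamma\,\frac\Delta T\,e^{-\Delta/T}\ln\frac T\delta. \tag{27}
$$

Equation (1) amounts to setting $\nu=N$. The difference is largest in the overdamped case $\omega_0\tau\ll1$. There, Eq. (1) keeps the plateau up to $\omega\sim1/\tau$, whereas Eq. (27) loses it at the much lower frequency $\omega_0^2\tau$.

Equation (1) remains correct for damping that is part of the pinning force, such as the emission of phasons. That damping is included by the substitution $\omega_0^2\to\omega_0^2-i\omega/\tau_p$. It is of higher order in $W$ than $1/\tau$, but it can dominate at the lowest temperatures and velocities, where $1/\tau$ is exponentially small. In that regime, Eq. (15) also gives a nearly quantized value.

The effect can be sought in DC experiments above the depinning threshold. Suppose that the quasiparticles respond linearly, while the pinning force is an arbitrary function of $\Theta$. Averaging Eq. (21) over time at $E_y=0$ shows that sliding adds $ef_0\bar\Omega/\pi b$ to $j_x$ and $\bar\Omega/2ev\tau$ to $E_r$. With Eq. (14), this gives

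$$
\sigma_{xy}(E_x)-\sigma_{xy}^p=-\frac{(N-\nu)\,b}{2vf_0\tau}\,\big[\sigma_{xx}(E_x)-\sigma_{xx}^p\big], \tag{28}
$$

where the superscript $p$ denotes the pinned values and $\tau$ is taken at $\omega=0$. Up to the logarithmic variation of $\tau$, the two conductivities are related linearly, whatever the pinning potential. A decrease of the Hall resistivity above the threshold has been observed in (TMTSF)₂PF₆ [14]. It is also compatible with a constant $\sigma_{xy}$ [5], so a test of Eq. (28) requires all components of the resistivity tensor.

In real materials, $\nu$ need not vanish. The screened potential may depend on $q_x$, and the longitudinal dispersion is curved. Curvature replaces $e^{\pm i\Phi}$ by the periodic parts of the Bloch functions at the Fermi level. It also shifts the channels by constant distances, which does not affect a DC current. It therefore changes $I_n$ and $\nu$, but not the form of Eq. (15). The AC formulas have been derived for the linear dispersion only, and umklapp scattering and phase slips have been left out. Within these limits, the signature to look for is the disappearance of the Hall steps. When impurity friction takes over from pinning, $\sigma_{xy}(H)$ should follow the normal-state curve through the whole cascade of FISDW phases, although the density wave is still present.
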